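\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZFm}{\mathsf{ZF}_{-\mathsf{inf}}^+}

\title{Escaping Tennenbaum's theorem with graphs and without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a theory of finite signature that codes finite sets (for example, a sequential theory) or has a pairing function. For every $n$ we construct a theory of graphs that is definitionally equivalent to $T$ and all of whose consistent $\Sigma_n$ extensions have computable models. Up to bi-interpretability the coding hypothesis can be dropped. Up to definitional equivalence the result fails for Robinson's arithmetic.
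\end{abstract}

\maketitle

\section{Introduction}
By Tennenbaum's theorem \cite{Ten}, the standard model is the only computable model of Peano arithmetic $\PA$. Pakhomov \cite{Pak} discovered that this depends on the signature. Let $\ZFm$ be $\mathsf{ZF}$ without infinity and with the axiom of transitive closure. He found a theory of one ternary predicate that is definitionally equivalent to $\ZFm$ and all of whose consistent c.e.\ extensions have computable models. This gives computable non-standard models of $\PA$, and computable models of $\mathsf{ZF}$, in another signature.

Both questions posed in \cite{Pak} have since been answered. Maia \cite{Maia} iterated the construction, again over $\ZFm$. He showed that a predicate of arity $n+2$ makes $0^{(n)}$-computable models computable, and thereby treated $\PA$ together with all true $\Pi_m$-sentences. Lutz and Walsh \cite{LW} gave a consistent c.e.\ theory, a model-theoretically tame one, that is not definitionally equivalent to any theory with a computable model. They asked whether the same can happen for bi-interpretability.

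The positive results rest on recursion along the von Neumann hierarchy, and the arity they use grows with $n$. We remove both restrictions. Suppose that $T$ either has a pairing function or is a \emph{Vaught theory}, which means that each standard finite set of elements has a code. No induction, foundation or extensionality is assumed. Thus $T$ may be any sequential theory of finite signature, such as the induction-free arithmetic $\PA^-$, second-order arithmetic, Kripke--Platek set theory, G\"odel--Bernays class theory or Quine's $\mathsf{NF}$. Our main result (Theorem \ref{main}) is that for every $n$ there is a theory $T_n$ of \emph{undirected graphs}, definitionally equivalent to $T$, in which every $0^{(n)}$-computable model of $T$ acquires a computable copy. The arity two is optimal, and no model without an arithmetical copy can be made computable by a change of signature (Corollary \ref{char}).

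For $\PA$ and $\ZFm$ we can make the gain exactly $n$ Turing jumps, for every countable model (Theorem \ref{exact}). With no coding hypothesis we obtain the same exact result up to bi-interpretability, so the question of Lutz and Walsh has a negative answer (Theorem \ref{biint}). Finally, Theorem \ref{main} holds for $\PA^-$ but fails for Robinson's $\mathsf{Q}$. In fact, the phenomenon found by Lutz and Walsh occurs for a c.e.\ extension of $\mathsf{Q}$ that interprets $\PA$ (Theorem \ref{limit}).

Several of our tools come from earlier work. Section \ref{tuples} uses a variant of Marker's extensions \cite{Mar}, whose use for jump inversion is due to Goncharov and Khoussainov \cite{GK} and to Soskova and Soskov \cite{SS}. What we add is a way to fit the extension into the domain of the original model. For Vaught theories we use Pakhomov's ideas of hiding a relation behind a universal quantifier and of recycling wrongly guessed elements, and Maia's idea of stacking such relations. What we add is a definition of the relations without recursion, and their reduction to one graph.

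\section{Preliminaries}
All signatures are finite, and \emph{definable} means definable without parameters unless we say otherwise. We replace function symbols by relation symbols whenever convenient. A \emph{graph} is a set with a symmetric irreflexive relation. Given $X\subseteq\omega$, a structure is \emph{$X$-computable} if its domain is an $X$-computable subset of $\omega$ and its relations are $X$-computable. By Henkin's construction, a consistent theory that is c.e.\ in $X$ has an $X'$-computable model.

\begin{definition}
A \emph{definitional extension} of a theory is a conservative extension in which every new symbol is provably definable from the old ones. Two theories with disjoint signatures are \emph{definitionally equivalent} if they have a common definitional extension. Two structures on the same domain are \emph{interdefinable} if the relations of each are definable in the other.
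\end{definition}

We say that a construction is \emph{uniform} if the formulas involved do not depend on the model.

\begin{lemma}\label{criterion}
Suppose that every $M\models T$ is uniformly interdefinable with a structure $M'$. Then the structures $M'$ are exactly the models of a theory $T'$ definitionally equivalent to $T$. If $T$ is c.e., so is $T'$.
\end{lemma}
\begin{proof}
Add the definitions of the new symbols to $T$, and let $T'$ be the set of consequences in the new signature. The extended theory proves the inverse definitions, so it is a definitional extension of $T'$ as well. Hence every model of $T'$ expands to a model of it.
\end{proof}

\begin{definition}
A theory \emph{has a pairing function} if it proves that there are at least two elements and that a certain formula defines an injective binary function. It is a \emph{Vaught theory} if for some formula $x\in y$ it proves
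$$\forall x_1,\ldots,x_m\,\exists y\,\forall z\,\Big(z\in y\leftrightarrow\bigvee_{1\le i\le m}z=x_i\Big)\quad\text{for every }m\ge0.$$
\end{definition}

These axioms come from \cite{Vau}; see also \cite{Vis}. They follow from the axioms of empty set and adjunction, which define sequential theories. Theories of either kind have only infinite models.

\section{A graph alternative for a pairing function}\label{tuples}
In this section we first build a graph from tuples of elements of a structure. Then we use a pairing function to move it to the domain of that structure.

\begin{definition}
A \emph{marked structure} is an infinite relational structure with a distinguished unary predicate $U$ that is either empty, or infinite and coinfinite. An \emph{envelope} of a marked structure $B$ is a marked structure $C$ such that:
\begin{enumerate}
\item the domain of $C$ is a subset of some $B^m$ that is defined using equality alone and contains the diagonal, which we identify with $B$;
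\item the relations of $C$ are definable in $B$, and $U^C=U^B$;
\item the set $B$, the relations of $B$ and the $m$ coordinate maps $C\to B$ are definable in $C$.
\end{enumerate}
\end{definition}

An envelope of an envelope of $B$ is an envelope of $B$. All our envelopes are uniform: their definitions depend only on the signature of $B$.

For $k\ge2$ put $B^{[k]}=\{\vec x\in B^k: x_1\ne x_2\}$. A disjoint union $B\sqcup B^{[k_1]}\sqcup\dots\sqcup B^{[k_l]}$ can be regarded as a domain of the kind required in (1). Namely, pad a tuple from the summand $B^{[k_i]}$ with copies of $x_1$ to the length $\max_j k_j$, and then append $l$ entries, of which the $i$-th is $x_2$ and the others are $x_1$.

In the next two proofs we assume that the relations of $B$ other than $U$ are subsets $R_1,\ldots,R_p$ of one set $B^{[k]}$. This is arranged by adding dummy arguments, the first two of which are required to be distinct.

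\begin{lemma}\label{marker}
Every marked structure $B$ has an envelope $B^\sharp$ such that, for all $X$, the structure $B$ has an $X'$-computable copy iff $B^\sharp$ has an $X$-computable copy.
\end{lemma}
\begin{proof}
Put $R_{p+j}=B^{[k]}\setminus R_j$. For $1\le j\le2p$ let $C_j$ be a separate copy of $B^{[k+1]}\sqcup R_j$. The domain of $B^\sharp$ is $B\sqcup C_1\sqcup\dots\sqcup C_{2p}$. Merging $R_j$ with $R_{p+j}$, we see that it consists of $B$, of $2p$ copies of $B^{[k+1]}$ and of $p$ copies of $B^{[k]}$. The relations of $B^\sharp$ are $U$, predicates for $B$ and the sets $C_j$, and the relations $E_i(c,x)$, for $1\le i\le k+1$, saying that $c\notin B$ and that $x$ is the $i$-th entry of $c$. We have
$$R_j(\vec x)\iff\exists c\in C_j\,\Big(\bigwedge_{i\le k}E_i(c,x_i)\land\forall y\,\lnot E_{k+1}(c,y)\Big).$$
So $B^\sharp$ is an envelope. In an $X$-computable copy of $B^\sharp$, both $R_j$ and its complement are $\Sigma_2$ in $X$, which gives an $X'$-computable copy of $B$.

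Conversely, let $B$ be $X'$-computable with domain $\omega$. After an $X'$-computable permutation, $U$ is empty or is the set of even numbers. Fix $X$-computable approximations to the relations $R_j$. Given $j$ and $\vec x\in\omega^{[k]}$, let $D$ be the set of stages at which the approximation says $\vec x\notin R_j$. It is finite iff $\vec x\in R_j$. Define
$$\eta_{j,\vec x}(y)=\begin{cases}y+1&\text{if }y\notin D,\\ \max(\{0\}\cup\{z+1:z\in D,\ z<y\})&\text{if }y\in D.\end{cases}$$
This is an injection of $\omega$ into itself. It omits exactly one value if $D$ is finite, and none otherwise. Now take $C_j$ to be the set of triples $(j,\vec x,s)$ with $\vec x\in\omega^{[k]}$ and $s\in\omega$. Let $E_i$ relate $(j,\vec x,s)$ to $x_i$ for $i\le k$, and let $E_{k+1}$ relate it to $y$ iff $\eta_{j,\vec x}(y)=s$. This is an $X$-computable copy of $B^\sharp$.
\end{proof}

\begin{lemma}\label{gadgets}
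Every marked structure $B$ has an envelope $B^\flat$ that is a marked graph with all degrees at least $2$ and such that, for all $X$, the structure $B$ has an $X$-computable copy iff $B^\flat$ has one.
\end{lemma}
\begin{proof}
Choose pairwise non-isomorphic connected rigid graphs $D_\tau$, for $\tau\subseteq\{1,\ldots,p\}$, on a set $\{1,\ldots,d\}$, such that every vertex lies in a triangle and $1,\ldots,k$ are pairwise non-adjacent. For example, take large trees made of three paths of distinct lengths with a common end, and add a vertex adjacent to all others.

Start from the set $B$ with no edges. For each $\vec x\in B^{[k]}$ add a copy of $D_\tau$, where $\tau=\{j:\vec x\in R_j\}$, and join its vertex $i$ to $x_i$ for $i\le k$. The elements of $B$ are exactly the vertices of degree greater than $d$, and the other vertices are exactly those lying in triangles. So both sets are existentially definable. The added copies are the connected components of $B^\flat\setminus B$. Each component determines its $\tau$, by rigidity the numbering of its vertices, and hence its $\vec x$. Both this construction and its inverse are definable and effective.
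\end{proof}

For an infinite structure $M$ and a set $J\subseteq M$ that is empty, or infinite and coinfinite, let $\Gamma_h(M,J)$ be obtained from $(M,J)$ by applying $\sharp$ exactly $h$ times and then $\flat$. It is an envelope of $(M,J)$ \emph{whose domain does not depend on $J$}, and
\begin{equation}\label{spectrum}
(M,J)\text{ has an $X^{(h)}$-computable copy}\iff\Gamma_h(M,J)\text{ has an $X$-computable copy}.
\end{equation}
Let $\Gamma^+_h(M,J)$ be the graph obtained by attaching a new leaf to each marked vertex and forgetting the marks.

\begin{lemma}\label{transfer}
Let $Y\subseteq M^m$ be the common domain of the graphs $\Gamma_h(M,J)$. Let $e\colon Y\to M$ be a definable injection such that $J=M\setminus e(Y)$ is empty or infinite. Then $M$ is interdefinable with a graph isomorphic to $\Gamma_h^+(M,J)$. This is uniform if the definition of $e$ is.
\end{lemma}
\begin{proof}
Extend $e$ to a bijection $\Gamma_h^+(M,J)\to M$ by sending the leaf attached to $j\in J$ to $j$. Let $G$ be the resulting graph on $M$. It is definable in $M$.

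In $G$ the set $J$ consists of the vertices of degree $1$. So the image of the marked graph $\Gamma_h(M,J)$ is definable in $G$. Write $x^*=e(x,\ldots,x)$. By the definition of an envelope, $G$ defines the copy $M^*$ of $M$ on $\{x^*:x\in M\}$, as well as the maps $e(\vec x)\mapsto x_i^*$. It remains to define in $G$ the isomorphism $u\mapsto u^*$. If $u\in J$, then $u^*$ is the only neighbor of $u$. If $u=e(\vec x)$, then $u^*$ is the value at $(x_1^*,\ldots,x_m^*)$ of the function that the formula for $e$ defines in $M^*$.
\end{proof}

\section{A graph alternative for the membership predicate}\label{vaught}
In a Vaught theory a pair may have many codes and no distinguished one, so we need a different construction. Throughout this section $M$ is a model of a fixed Vaught theory, and all definitions are uniform.

The \emph{extension} of $x\in M$ is the set of its members in the sense of the formula $\in$. We write $|x|$ for the actual cardinality of the extension. Put $\pi_2(p)=(a,b)$ if the extensions of the members of $p$ form the family $\{\{a\},\{a,b\}\}$, and put $\pi_2(p)=(p,p)$ if there are no such $a,b$. This is a definable surjection $M\to M^2$. By composition we get surjections $\pi_m\colon M\to M^m$ for all $m\ge1$.

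The next lemma is our substitute for the von Neumann rank.

\begin{lemma}\label{above}
There are a definable asymmetric relation $<$ and a definable map $\kappa\colon M\to M$ with the following property. For every finite $A\subseteq M$ and every $w\in M$ there is $v$ such that $\kappa(v)=w$ and $a<v$ for all $a\in A$.
\end{lemma}
\begin{proof}
Write $x\lesssim c$ if, for some $f$, the relation $\{\pi_2(p):p\in f\}$ relates each member of $x$ to a member of $c$ and never relates two distinct elements to the same one. Then $x\lesssim c$ implies $|x|\le|c|$, and the converse holds when $|x|$ is finite. Write $c\sqsubseteq d$ for the preorder $\forall x\,(x\lesssim c\to x\lesssim d)$. Call $c$ \emph{good} if
\begin{enumerate}
\item $c$ is $\sqsubseteq$-comparable with every element, and
\item whenever $t\lesssim c$ and $s\lesssim c$ for all $s\in t$, some element belongs to no $s\in t$.
\end{enumerate}
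If $|c|$ is finite, then $c$ is good. Indeed, $|c|\le|d|$ gives $c\sqsubseteq d$, and $|d|<|c|$ gives $d\sqsubseteq c$, while the second condition holds because $M$ is infinite.

Call $s$ \emph{small} if $s\lesssim c$ for some good $c$. Every element with a finite extension is small. Moreover, finitely many small $s_1,\ldots,s_l$ never cover $M$. To see this, take $t$ with extension $\{s_1,\ldots,s_l\}$, choose good witnesses for the smallness of $t,s_1,\ldots,s_l$, and apply the second condition to a $\sqsubseteq$-greatest one.

Write $\pi_3(v)=(\nu(v),t(v),\kappa(v))$. Put $u\lhd v$ if $t(v)$ is small and $\nu(u)\in t(v)$. Put $u<v$ if $u\lhd v$ but not $v\lhd u$. Given $A$ and $w$, choose $v$ so that $\kappa(v)=w$, the extension of $t(v)$ is $\{\nu(a):a\in A\}$, and $\nu(v)$ belongs to no small $t(a)$ with $a\in A$.
\end{proof}

Let $V$ and $Z$ be two copies of the set $M$, regarded as different sorts. Let $R_1,\ldots,R_p$ be the relations of $M$, which we may take to have a common arity $l\ge1$, and put $k=l+p+1$. Define $S_0\subseteq V\times Z^k$ as follows. If there are exactly $j+1$ distinct elements among $w_0,\ldots,w_p$, then $S_0(x,\vec z,w_0,\ldots,w_p)$ means $x=z_1$ when $j=0$, and $R_j(\vec z)$ when $j>0$. The structure $(V,Z,S_0)$ defines the identification of $V$ with $Z$, and therefore the relations of $M$ on $V$.

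Fix $h\ge2$. Put $r=k+h$ and $q=2r+5$. A \emph{color} is a pair $(\alpha,a)$ of integers with $1\le a\le\alpha\le q$.

\begin{definition}
A \emph{frame} consists of two sorts $V,Z$, a partition of $V$ indexed by the colors, a map $g=(g_1,\ldots,g_r)\colon V\to Z^r$, and relations $Q_i\subseteq V\times Z^{k+i}$ for $1\le i\le h$. Sorts and color classes may be empty, and substructures are closed under the maps $g_i$. A frame is \emph{generic} if, for all finite frames $A\subseteq B$, every embedding of $A$ into it extends to an embedding of $B$.
\end{definition}

\begin{lemma}\label{generic}
There is a generic frame on our sorts $V,Z$ that is definable in $M$. If $M$ has domain $\omega$ and $\in,\pi_2,<$ are $X$-computable, then this frame is $X'$-computable.
\end{lemma}
\begin{proof}
By applying a suitable $\pi_m$ to $\kappa(v)$ we read off the following data: a tuple $g(v)$, a color, and an element $s_{i,I}(v)$ for each $1\le i\le h$ and each non-empty $I\subsetneq\{0,\ldots,k+i\}$. The color is coded by the number of distinct entries in a block of coordinates. By Lemma \ref{above}, every choice of data is realized above every finite set.

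Let $Q_i(u_0,\ldots,u_{k+i})$ hold iff there is $v$ such that the set $I=\{j:u_j=v\}$ is non-empty and proper, $u_j<v$ for all $j\notin I$, and the tuple $(u_j)_{j\notin I}$ is the image of a member of $s_{i,I}(v)$ under the appropriate $\pi_m$. This condition is existential in $\in,\pi_2,<$, which gives the claim about computability.

For genericity it suffices to add one point at a time, starting with the points of sort $Z$. Let $A\subseteq M$ be the set of elements already used in either sort, and let $v$ lie above $A$. Every new tuple consists of occurrences of $v$ and of elements of $A$, and both kinds are present since the tuple involves both sorts. By asymmetry, only $v$ can serve as the witness in the definition of $Q_i$ for such a tuple. Hence a suitable choice of finite extensions for the $s_{i,I}(v)$ gives any prescribed truth values on the new tuples. If the new point has sort $V$, we also prescribe $g(v)$ and its color.
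\end{proof}

In this frame define $S_{i+1}\subseteq V\times Z^{k+i+1}$, for $0\le i<h$, by
$$S_{i+1}(\vec t,z)\iff Q_{i+1}(\vec t,z)\land\lnot S_i(\vec t\,).$$
By genericity, for every $\vec t$ there is $z$ with $Q_{i+1}(\vec t,z)$. Thus
\begin{equation}\label{down}
S_i(\vec t\,)\iff\forall z\,\lnot S_{i+1}(\vec t,z).
\end{equation}
For $1\le i\le h$ let $F_i$ be the structure with the sorts $V,Z$, the colors, the map $g$ and the relations $S_i,Q_{i+1},\ldots,Q_h$.

\begin{lemma}\label{graph}
There is a graph $G$ on $V$ that is quantifier-free definable in $F_h$ and interdefinable with $M$.
\end{lemma}
\begin{proof}
Consider the following $r+2$ binary relations on $V$, where $1\le i\le r$:
$$B_1(x,u)\colon\ g(x)=g(u),\qquad B_2(x,u)\colon\ S_h(x,g(u)),\qquad B_{2+i}(x,u)\colon\ g_1(x)=g_i(u).$$
Let distinct $x,u$ have colors $(\alpha,a)$ and $(\beta,b)$. If $\alpha=\beta$, join them iff $a=b$. If $\beta-\alpha\equiv j\pmod q$ with $1\le j\le r+2$, join them iff $B_j(x,u)$. Since $q=2(r+2)+1$, this specifies a graph $G$ unambiguously. We recover $M$ from $G$ in four steps.

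First, the relation of having the same color is definable. For each finite $A\subseteq V$ there is a vertex outside $A$, of any given color, that no $B_j$ relates to an element of $A$ in either order. Indeed, by genericity we can give it new $g$-values and make $Q_h$ false on all new tuples. Also, the color classes are cliques. So, if $c$ is the number of colors, then $x$ and $y$ have the same color iff there are $c-1$ distinct pairwise non-adjacent vertices, none equal or adjacent to $x$ or $y$.

Second, the union $V_\alpha$ of the classes of the colors $(\alpha,a)$ is definable. Each $B_j$ holds for some pair of vertices of any two given colors. For $j\neq2$, make all their $g$-values equal. For $j=2$, make $Q_h$ true and $Q_{h-1}$ false on the relevant tuples. Hence two different color classes have no edges between them iff they lie in the same $V_\alpha$. So $V_\alpha$ is the union of those classes that have no edges to exactly $\alpha-1$ other classes.

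Third, the relations $B_j$ are definable. We read the indices of the sets $V_\alpha$ modulo $q$. The map $g$ sends each $V_\alpha$ onto $Z^r$. Therefore $g(x)=g(u)$ iff there is a walk from $x$ to $u$ of length at most $q$ each of whose steps goes from some $V_\alpha$ to $V_{\alpha+1}$. For $x\in V_\alpha$, the relation $B_j(x,u)$ holds iff $x$ is adjacent to some $u'\in V_{\alpha+j}$ with $g(u')=g(u)$.

Finally, $g_1$ identifies $V/B_3$ with $Z$. The relations $B_{2+i}$ then give $g$, and $B_2$ gives $S_h$. By \eqref{down} we recover $S_0$, and hence $M$.
\end{proof}

\section{Computable models for extensions of $T_n$}
We now prove the main result.

\begin{theorem}\label{main}
Let $T$ be a Vaught theory or a theory with a pairing function, and let $n\ge1$. There is a theory of graphs $T_n$, definitionally equivalent to $T$, with the following property. For every $X$, if a model of $T$ has an $X^{(n)}$-computable copy, then the corresponding model of $T_n$ has an $X$-computable copy. In particular, every consistent extension of $T_n$ in the language of graphs that has a $\Sigma_n$ set of axioms has a computable model.
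\end{theorem}

The missing ingredient concerns the structures $F_i$ of Section \ref{vaught}. Its proof is a finite injury argument of the kind used in \cite{Pak,Maia}.

\begin{lemma}\label{inversion}
Let $1\le i<h$. If $F_i$ has an $X'$-computable copy, then $F_{i+1}$ has an $X$-computable copy.
\end{lemma}
\begin{proof}
Let $H$ be $F_{i+1}$ expanded by $S_i$. It is quantifier-free definable in $F_i$, so we may assume that it is $X'$-computable and that its two sorts partition $\omega$. Call a finite structure in the signature of $H$ \emph{legal} if $S_i(\vec t\,)$ and $S_{i+1}(\vec t,z)$ never hold together. Finite substructures of $H$ are legal.

\smallskip
\emph{Claim. Let $A\subseteq D$ be legal, and suppose that all $S_i$-tuples of $D$ lie in $A$. Then every embedding $f\colon A\to H$ extends to $D$.}

Turn $D$ into a frame. On tuples from $A$, pull back $Q_1,\ldots,Q_h$ along $f$. On the other tuples, make $Q_1,\ldots,Q_i$ false, let $Q_{i+1}$ be $S_{i+1}^D$, and keep $Q_{i+2},\ldots,Q_h$. By genericity $f$ extends to an embedding of frames. The extension preserves and reflects $S_i$, because $S_i\subseteq Q_i$ in $H$. For a tuple $(\vec t,z)$ not contained in $A$, its image therefore satisfies $S_{i+1}$ iff $D\models S_{i+1}(\vec t,z)\land\lnot S_i(\vec t\,)$. By legality this is equivalent to $D\models S_{i+1}(\vec t,z)$. The claim follows.

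\smallskip
There is an $X$-computable sequence of legal structures $H_s$ such that each finite substructure of $H$ is a substructure of $H_s$ for all large $s$. To get it, use the limit lemma to guess at stage $s$ the substructures generated by $\{0,\ldots,j-1\}$, for $j\le s$, starting with the empty one. Let $H_s$ be the last term of the longest initial part of this list that is a chain of legal structures. For every finite structure $K$ with domain contained in $\omega$, the statement $K\subseteq H_s$ eventually has the same truth value as $K\subseteq H$.

We build a legal structure $N$ in stages, starting from the empty one. Its domain is a growing initial segment of $\omega$, and only the relation $S_i$ is ever revised. At each stage a finite initial segment of the \emph{levels} $0,1,\ldots$ is active. An active level $j$ has a pair $(K_j,e_j)$, a substructure $A_j\subseteq N$, an isomorphism $f_j\colon A_j\to K_j$, and a record $D_{j+1}$ of what $N$ was just after the level was activated. Let $A_{-1}$, $f_{-1}$ and $D_0$ be empty.

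Suppose the levels below $j$ are active. A \emph{solution for level $j$} in a structure $H'$ is a pair $(K,e)$, where $K$ is a finite substructure of $H'$ containing the number $j$, and $e\colon D_j\to K$ is an embedding that extends $f_{j-1}$. Fix an effective ordering of type $\omega$ on all pairs of a finite structure and a finite map.

At stage $s$ take the least level $j$ that is inactive or whose pair is not its least solution in $H_s$. Deactivate all levels $\ge j$, and delete from $N$ all $S_i$-tuples not contained in $A_{j-1}$. If level $j$ has no solution in $H_s$, end the stage. Otherwise activate it with the least solution $(K_j,e_j)$, as follows. Add to $N$ a new point for each element of $K_j\setminus e_j(D_j)$. Let $A_j$ consist of $D_j$ and the new points, and extend $e_j$ to a bijection $f_j\colon A_j\to K_j$. Copy the structure of $K_j$ to $A_j$. Make all relations false on tuples that contain both a new point and a point outside $A_j$. Record the resulting $N$ as $D_{j+1}$.

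Just after this action all $S_i$-tuples of $N$ lie in $A_j$. None of them is deleted while level $j$ stays active, so $D_{j+1}$ remains a substructure of $N$ during that time. Hence the copying never changes $N$ on old points. Legality is preserved too. Suppose that $S_i(\vec t\,)$ and $S_{i+1}(\vec t,z)$ hold after the action. Then $\vec t$ lies in $A_j$, and $z\notin A_j$ because $K_j$ is legal. So $(\vec t,z)$ contains no new point, contrary to the legality of $N$ before the action.

We show by induction that each level eventually stays active with a fixed pair. Assume this for the levels below $j$. The range of the final $f_{j-1}$ is a substructure of almost all $H_s$, and thus of $H$. By the claim, applied to $A_{j-1}\subseteq D_j$, level $j$ has a solution in $H$. The least such solution is the least solution in $H_s$ for all large $s$. So level $j$ eventually adopts it and keeps it.

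The final activations of the levels occur at increasing stages. Hence every point ever added belongs to some final $D_j\subseteq A_j$. The range of the final $f_j$ contains $j$. Therefore the union of the final maps $f_j$ is an isomorphism from the union of the structures $N$, with $S_i$ forgotten, onto $F_{i+1}$. That union is $X$-computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T$ is a Vaught theory. Choose $d$ such that $\in,\pi_2,<$ are computable in $Y^{(d)}$ in every $Y$-computable model of $T$. These definitions do not depend on $h$, so we may put $h=n+d+2$. Lemmas \ref{graph} and \ref{criterion} give $T_n$. If $M\models T$ is $X^{(n)}$-computable, then $F_1$ has an $X^{(h-1)}$-computable copy by Lemma \ref{generic}. Applying Lemma \ref{inversion} exactly $h-1$ times, we get an $X$-computable copy of $F_h$, and hence of $G$.

Suppose that $T$ has a pairing function. Choose $d$ in the same way for this function, and put $h=n+d+1$. The graphs $\Gamma_h(M,J)$ have a common domain inside some $M^m$. Iterated pairing gives an injection $\iota\colon M^{m+1}\to M$. Apply Lemma \ref{transfer} to $e(x_1,\ldots,x_m)=\iota(x_1,\ldots,x_m,x_m)$, whose range has an infinite complement $J$. Lemma \ref{criterion} gives $T_n$. If $M$ is $X^{(n)}$-computable, then $(M,J)$ is $X^{(h)}$-computable. By \eqref{spectrum}, $\Gamma_h(M,J)$ has an $X$-computable copy, and hence so does $\Gamma_h^+(M,J)$.

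In either case, a consistent $\Sigma_n$ extension of $T_n$ translates to a consistent $\Sigma_n$ extension of $T$. The latter has a $0^{(n)}$-computable model, and we take $X=\emptyset$.
\end{proof}

\section{Conclusions}
A structure that is definable in a computable structure is arithmetical. So Theorem \ref{main} reaches every model that any change of signature could reach.

\begin{corollary}\label{char}
Let $M$ be a model of a Vaught theory or of a theory with a pairing function. The following are equivalent:
\begin{enumerate}
\item $M$ has an arithmetical copy;
\item $M$ is interdefinable with a structure that has a computable copy;
\item $M$ is interdefinable with a graph that has a computable copy.
\end{enumerate}
\end{corollary}

The binary predicate cannot be replaced by unary ones. An infinite structure with finitely many unary predicates has an automorphism that moves exactly two points. But an automorphism of $M$ that moves $a$ also moves every code of a pair $(a,b)$.

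For the theories considered in \cite{Pak,Maia} we can say exactly which models become computable.

\begin{theorem}\label{exact}
Let $T$ be $\PA$ or $\ZFm$. Then $T_n$ can be chosen so that, for every $X$, a model of $T_n$ has an $X$-computable copy if and only if the corresponding model of $T$ has an $X^{(n)}$-computable copy. For $T=\PA$, this $T_n$ has a computable non-standard model satisfying all true $\Pi_m$-sentences of arithmetic if and only if $m<n$.
\end{theorem}
\begin{proof}
The domain $Y$ of $\Gamma_n(M,\emptyset)$ contains the diagonal copy of $M$ and definably injects into $M$. Both theories define finite iterations of definable maps. So the usual proof of the Schr\"oder--Bernstein theorem gives a uniformly definable bijection $e\colon Y\to M$; compare Friedman and Visser \cite{FV}. The first assertion follows from Lemma \ref{transfer} and \eqref{spectrum} with $J=\emptyset$.

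The theory consisting of $\PA$, the true $\Pi_m$-sentences and the axioms $c>0,c>1,\ldots$ has a $0^{(m+1)}$-computable model. It remains to see that no non-standard $M\models\PA$ satisfying the true $\Pi_m$-sentences is $0^{(m)}$-computable. This is Tennenbaum's argument. Take $\Pi_m$-formulas $\varphi,\psi$ such that $\exists y\,\varphi(i,y)$ and $\exists y\,\psi(i,y)$ define disjoint sets with no $0^{(m)}$-computable separator. Since $M$ agrees with the standard model on $\Pi_m$-sentences, the set of standard $i$ with $M\models\exists y\,(\varphi(i,y)\land\forall z<y\,\lnot\psi(i,z))$ is a separator. It is coded in $M$, and therefore computable from $M$.
\end{proof}

In the next theorem bi-interpretability has its usual model-theoretic meaning \cite{AZ}, in which elements may be interpreted by tuples. We need neither parameters nor quotients.

\begin{theorem}\label{biint}
Let $T$ be any theory without finite models, and let $n\ge0$. Then $T$ is bi-interpretable with a theory of graphs in such a way that, for every $X$, a model of $T$ has an $X^{(n)}$-computable copy iff the corresponding graph has an $X$-computable copy. Consequently, every consistent theory with an arithmetical set of axioms is bi-interpretable with a theory that has a computable model.
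\end{theorem}
\begin{proof}
Take the theory of the graphs $\Gamma_n(M,\emptyset)$ for $M\models T$. The definition of an envelope gives interpretations in both directions. The diagonal map and the tuple of coordinate maps are definable isomorphisms between the two composite interpretations and the identities. All this is uniform and first-order, so it is provable in the respective theories. Now use \eqref{spectrum}. For the last assertion, note that a theory with a finite model already has a computable one.
\end{proof}

Theorem \ref{main} applies to $\PA^-$, which has the pairing function $(x+y)^2+x$. We finish by showing that it fails for $\mathsf{Q}$. As in \cite{LW}, the plan is to extract computable information from the locality of a structure of bounded degree. The additional difficulty is that this structure now sits beside a model of arithmetic, and its domain need not be c.e.

We write $L\sqcup N$ for the disjoint union of two relational structures, with a predicate for $L$. We write $B_n(A)$ for the set of vertices of a graph within distance $n$ of $A$.

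\begin{lemma}\label{balls}
Let $L$ be a graph of bounded degree with a unary predicate. Suppose that each isomorphism type of pointed balls that occurs in $L$ occurs at infinitely many centers. Let $M$ be a computable structure interdefinable with $L\sqcup N$, for some $N$. Then there are a number $K$ and a finite set $F$ with the following property. For each $o\in L$ whose component avoids $F$, there are uniformly c.e.\ sets $W_n$ with $B_n(o)\subseteq W_n\subseteq B_{Kn}(o)$.
\end{lemma}
\begin{proof}
Take $M$ to be relational with arities at most $k$, where $k\ge2$. Tuples denoted by a single letter have length at most $k$. We write $\equiv$ for equality of atomic types in the signature of $M$. Let $M^*$ be an $\omega$-saturated elementary extension of $M$. By saturation and K\"onig's lemma, each component of the graph in $M^*$ has infinitely many isomorphic copies.

We use two classical facts. The truth of a formula at a tuple of $L\sqcup N$ is determined by which entries lie in $L$ and by the truth of finitely many formulas at the two parts of the tuple \cite{FeV}. And for each formula there is $\rho$ such that tuples of one structure with isomorphic $\rho$-neighborhoods agree on it \cite{Gai}. Write $\vec c\approx\vec c\,'$ if the same positions lie in $L$, the parts in $L$ have isomorphic $\rho$-neighborhoods, and the parts in $N$ satisfy the same formulas of quantifier rank at most $\rho$. There are finitely many classes, all definable. Fix $\rho$ so large that $\approx$ implies $\equiv$. Call two sets \emph{far} if their parts in $L$ are at distance greater than $2\rho+1$. In both $M$ and $M^*$ we have:
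\begin{itemize}
\item[$(*)$] if $\vec c\approx\vec c\,'$, both are far from $D$, and either $\vec c$ or $D$ lies in $L$, then $\vec c$ and $\vec c\,'$ have the same atomic type over $D$.
\end{itemize}

Each $\approx$-class has representatives arbitrarily distant from any finite set. This is clear in $M^*$, and so holds in $M$. By taking $2k+1$ mutually distant representatives of each class, we get finite sets $P'\subseteq L$ and $P\subseteq M$ such that, for every set $D$ with at most $2k$ elements:
\begin{itemize}
\item every tuple from $L$ is $\approx$ to a tuple from $P'$ that is far from $D$;
\item every tuple is $\approx$ to a tuple from $P$ that is far from $D\cup P'$.
\end{itemize}
These statements hold in $M^*$ as well.

For $\vec a$ from $L$, call $\vec c$ \emph{minimal over} $\vec a$ if no $\vec c\,'$ with the same atomic type over $\vec a\cup P'$ satisfies $\vec c\,'\setminus P\subsetneq\vec c\setminus P$, as sets of entries. Only finitely many $\vec c\,'$ need to be tested. So minimality is decidable in $M$, and it is definable with parameters.

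Put $K_0=k(2\rho+1)$. If $\vec c$ is minimal over $\vec a$, then $\vec c\subseteq P\cup B_{K_0}(\vec a\cup P')$. Indeed, let $\vec c_1$ consist of the entries that are linked to $\vec a\cup P'$ by a chain of entries with consecutive distances at most $2\rho+1$, and let $\vec c_2$ consist of the others. By $(*)$ we can replace $\vec c_2$ by a tuple from $P$ without changing its atomic type over $\vec a\cup\vec c_1\cup P'$. So minimality gives $\vec c_2\subseteq P$.

Let $F=P\cup B_{K_0}(P')$. For $a\in L$ put $C_0(a)=\{a\}$. Obtain $C_{n+1}(a)$ from $C_n(a)$ by adding all entries outside $F$ of tuples that are minimal over tuples from $C_n(a)$. Then $C_n(a)\subseteq B_{K_0n}(a)$, and in $M$ these sets are uniformly c.e.

Work now in $M^*$. Suppose the component of $a$ avoids $F$, and put $C=\bigcup_nC_n(a)$. We claim that $C$ contains all neighbors of $a$. First we prove:
\begin{itemize}
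\item[$(**)$] if $\vec a$ lies in $C$, $\vec c$ avoids $C$, and $\vec a''\approx\vec a$ is far from $\vec c$, then $(\vec a,\vec c)\equiv(\vec a'',\vec c)$.
\end{itemize}
Choose $\vec c\,'$ minimal over $\vec a$, with the same atomic type as $\vec c$ over $\vec a\cup P'$ and with $\vec c\,'\setminus P\subseteq\vec c$. An entry of $\vec c\,'$ outside $F$ would lie in both $C$ and $\vec c$. So $\vec c\,'\subseteq F$, and $\vec c\,'$ is far from $\vec a$. Choose $\vec a'\approx\vec a$ in $P'$ far from $\vec c\cup\vec c\,'$. The choice of $\vec c\,'$ and $(*)$ give
$$(\vec a,\vec c)\equiv(\vec a,\vec c\,')\equiv(\vec a',\vec c\,')\equiv(\vec a',\vec c)\equiv(\vec a'',\vec c).$$

Let $\tau$ be an involutive automorphism of $M^*$ that exchanges the component of $a$ with another one. Then $(**)$ also holds for $\tau C$. Let $\theta$ agree with $\tau$ on $C\cup\tau C$ and fix all other points. Up to order, a tuple of length at most $k$ has the form $(\vec a,\tau\vec b,\vec c)$, where $\vec a,\vec b$ lie in $C$ and $\vec c$ avoids $C\cup\tau C$. Let $\vec a'',\vec b''$ be copies of $\vec a,\vec b$ in two further copies of the component, both avoiding $\vec c$. Two applications of $(**)$ on each side give
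$$(\vec a,\tau\vec b,\vec c)\equiv(\vec a'',\vec b'',\vec c)\equiv(\tau\vec a,\vec b,\vec c).$$
So $\theta$ is an automorphism of $M^*$, and it preserves adjacency. It moves $a$ to another component, so it moves all neighbors of $a$. This proves the claim.

By saturation there is $m$ such that $B_1(a)\subseteq C_m(a)$ whenever $a$ is at distance greater than $m$ from $F\cap L$. The same then holds in $M$. Put $W_n=C_{mn}(o)$ and $K=K_0m$. Induction on $n$ gives $B_n(o)\subseteq W_n$.
\end{proof}

\begin{theorem}\label{limit}
There is a consistent c.e.\ extension of $\mathsf{Q}$, in the signature $0,S,+,\cdot$, that interprets $\PA$ and is not definitionally equivalent to any theory with a computable model.
\end{theorem}
\begin{proof}
Fix disjoint computably inseparable c.e.\ sets $A_0,A_1$. Fix a computable increasing sequence $(q_j)$ such that
$$q_{j+1}>jq_j\qquad\text{and}\qquad jq_j+1+\sum_{i<j}2^{q_i+1}<2^{q_j}.$$
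Call $j$ \emph{thick} at a vertex $o$ if $|B_{2q_j}(o)|\ge2^{q_j}$, and \emph{thin} at $o$ if $|B_{jq_j}(o)|<2^{q_j}$. Let $\Lambda$ be the following c.e.\ theory of graphs with a predicate for \emph{roots}:
\begin{enumerate}
\item all degrees are at most $4$, and each type of pointed balls that occurs does so infinitely often;
\item there are infinitely many roots, and no two are joined by a path;
\item at every root and for every $i$, one of $2i,2i+1$ is thick and the other is thin; if $i\in A_\varepsilon$, then the thick one is $2i+\varepsilon$.
\end{enumerate}
This theory is consistent. Let $I=\{2i:i\in A_0\}\cup\{2i+1:i\notin A_0\}$. Take a ray starting at a root, and for each $j\in I$ grow a full binary tree of height $q_j$ from the vertex of the ray at distance $q_j$. The elements of $I$ are thick at the root, and the other numbers are thin. Infinitely many copies of this graph form a model of $\Lambda$.

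Given $L\models\Lambda$ and $N\models\PA$, extend the operations of $N$ to $L\sqcup N$. For $a,b\in L$, $x\in N$ and $y\in N\setminus\{0\}$ put
$$Sa=a,\qquad a+x=x+a=a,\qquad a\cdot0=0,\qquad a\cdot y=y\cdot a=a\cdot b=a.$$
Let $a+b$ be $b$ if $a,b$ are adjacent, and $a$ otherwise. Let $0\cdot a$ be $0$ if $a$ is a root, and $a$ otherwise. Direct inspection shows that the axioms of $\mathsf{Q}$ hold. The resulting structure is uniformly interdefinable with $L\sqcup N$, the set $L$ being defined by $Sx=x$. By Lemma \ref{criterion} these structures are the models of a consistent c.e.\ extension of $\mathsf{Q}$. It interprets $\PA$ on $N$.

Suppose that a definitionally equivalent theory has a computable model. Apply Lemma \ref{balls} to that model and to a root $o$ whose component avoids $F$. For $j\ge2K$, the set $W_{2q_j}$ has at least $2^{q_j}$ elements if $j$ is thick, and fewer if $j$ is thin. So for each $i\ge K$ we can find out which of $2i,2i+1$ is thick by enumerating the two corresponding sets. This separates $A_0$ from $A_1$ computably, a contradiction.
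\end{proof}

The two hypotheses of Theorem \ref{main} have a common weakening that we have not been able to settle: every ordered pair has a code, but possibly more than one. Visser \cite{Vis} showed that coding of pairs suffices for Vaught's theorem on axiomatizability by a scheme.

\begin{question}
Suppose a consistent c.e.\ theory defines a surjection from its domain onto the set of ordered pairs. Must it be definitionally equivalent to a theory with a computable model?
\end{question}

\end{document}
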